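\documentclass[12pt]{article}
\usepackage[margin=.88in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dest}{D_{\mathrm{est}}}
\newcommand{\Ddet}{D_{\mathrm{det}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Limits for Cumulant Tensor Inference: A Short Proof of the Minimax Rate and the Reverse Detection--Estimation Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Han and Zhang proved that the order-$d$ cumulant tensor of a sub-Gaussian vector in $\R^p$ has minimax spectral-norm risk of order $\sqrt{p/n}\wedge1$. They also showed, under a low-degree conjecture, that it can be estimated efficiently with error smaller than a signal that cannot be detected efficiently. We give a short, self-contained proof of both results. The upper bounds come from one truncation of a scalar sample. The retained observations give the optimal estimator, and the discarded ones account for the excess error of the sample cumulant. The lower bounds come from one inequality for the degree-$D$ likelihood ratio, used with $D=\infty$ for the statistical limit and with small $D$ for the computational one. The argument needs no imported concentration theorem, no counting of Hermite multi-indices and no implicit construction of distributions. It also extends the gap to all polynomial sample sizes $n\gg p^{d/2}(\log p)^{d-2}$.
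\end{abstract}

\section{Introduction}

Cumulants of order $d\ge3$ measure how far a distribution is from being Gaussian. For a random vector $X\in\R^p$ they form a symmetric tensor $\K_d$, whose value in a direction $u$ is the $d$-th cumulant of $u^\top X$. Estimating $\K_d$ in spectral norm from i.i.d.\ copies $X_1,\ldots,X_n$ therefore amounts to estimating all these scalar cumulants at once.

Tang, Han and Zhang \cite{THZ} reached two main conclusions about this problem. The first is that its minimax rate is
\[
s:=\sqrt{p/n}\wedge1 .
\]
The second is a \emph{reverse detection--estimation gap}. For $p^{d/2}\ll n\ll p^{d-1}$ the sample cumulant has error $O(p^{d/2}/n)$, while the low-degree likelihood ratio stays bounded at signals as large as $\sqrt{p^{d/2}/n}$, up to logarithms. Their proof consists of four separate analyses, two for upper bounds and two for lower bounds. We show that each pair follows from one short lemma.

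\paragraph{Overview of contributions.}
We prove both conclusions at full strength. The minimax rate is \cite[Theorems 1, 2 and 6]{THZ}. The gap and its supporting bounds are \cite[Theorems 3 and 7, Lemma 1, Corollaries 1 and 2]{THZ}.

\smallskip\noindent\textbf{(i) One truncation for the upper bounds.}
We replace a projection $Y=u^\top X_i$ by zero when $s|Y|^d>1$. One pointwise inequality controls what is kept, and another controls what is removed (Lemma~\ref{lem:trunc}). The optimal estimator is then a single best fit to the truncated scalar cumulants. The corresponding proofs in \cite{THZ} use the sub-Weibull inequality of \cite{GSS}, Bernstein's inequality, three sample-size regimes, $d$ feasibility programs that may be empty, and two tensor expansions that pass from moments to cumulants. Apart from a net, all that we add to Lemma~\ref{lem:trunc} is a Lipschitz bound for scalar cumulants.

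\smallskip\noindent\textbf{(ii) One inequality for the lower bounds.}
Lemma~\ref{lem:lr} bounds the likelihood ratio at every degree $D\le\infty$. It replaces both the $\chi^2$ calculation and the multi-index count of \cite{THZ}. That paper also builds two moment-matching laws, one by inverting a perturbed Vandermonde matrix and one by the implicit function theorem. The $d$-th derivative of $e^{-x^2}$ serves both purposes.

\smallskip\noindent\textbf{(iii) Stronger statements.}
The optimal rate requires only $2d$ bounded moments, and the estimator does not depend on any tail parameter. In the low-degree bound, the factor $m^4$ becomes $m^{1/2-1/d}$, which widens the range of the gap.

\medskip
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:stat} and~\ref{sec:comp} state the statistical and computational results. Appendix~\ref{app:proofs} derives them from three lemmas, which are proved in Appendix~\ref{app:lemmas}.

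\subsection{Related Work}

\paragraph{Cumulant tensors}
The problem, the testing model and the conjecture are due to \cite{THZ}. We keep their bounded perturbation of a Gaussian along a random sign direction, and Lemma~\ref{lem:lip} is a scalar version of a two-case argument in their proof of Theorem~3. Later papers apply the gap to norm approximation \cite{THZ2} and treat bandable cumulants \cite{TZHW}.

\paragraph{Moment tensors and robust estimation}
Mendelson \cite{Men} estimates the moments of all marginals by trimming. Oliveira, Rico and Thompson \cite{ORT} fit a tensor to directional trimmed means and obtain the optimal rate for moment tensors under $2d$ moments. Our fitting step is of the same kind. Their theorem is dimension-free and allows contamination, and its proof uses Gaussian smoothing, a PAC-Bayesian bound and Bousquet's inequality. For sub-Gaussian sample moment tensors, sharp dimension-free bounds were obtained by chaining in \cite{ACS} and simplified in \cite{AV}. Our scalar argument draws on two older ideas. Inequality~\eqref{eq:point} follows the method of Catoni \cite{Cat}, and the separation of an empirical moment into small and large terms appears in \cite{ALPT,Ver}.

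\paragraph{Computational hardness}
The testing problem is an instance of non-Gaussian component analysis, whose $p^{d/2}$ barrier is well studied; see \cite{DKS,DH}, and \cite{KWB} for the low-degree method. The ingredients of Lemma~\ref{lem:lr} are known: the expansion over subsets of the sample is that of Brennan et al.\ \cite{BBHLS}, and the correlation bound is that of Diakonikolas, Kane and Stewart \cite{DKS}. We combine them in a form that stays useful up to $D=\infty$.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation}
The order $d\ge3$ is fixed and $n,p\ge1$ are arbitrary. Constants $c,C>0$ may change between occurrences and never depend on $n$ or $p$. We write $G$ for a standard normal variable, $\phi$ for its density, and $Q=N(0,I_p)$. The Gaussian $L^2$ norm is $\|\cdot\|_2$. As in \cite{THZ}, $X$ is \emph{$\beta$-subexponential} if $\E\exp(|u^\top X|^\beta)\le2$ for every unit vector $u$. The sub-Gaussian class $\mathcal F$ consists of the laws with $\E\exp((u^\top X)^2/4)\le2$ for every unit vector $u$.

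\paragraph{Spectral norm}
For a symmetric order-$d$ tensor $\A$, let $\A(u)=\langle\A,u^{\otimes d}\rangle$, and let $\|\A\|$ be the supremum of $\langle\A,u_1\otimes\cdots\otimes u_d\rangle$ over unit vectors. Fix a $(2de^d)^{-1}$-net $\N$ of the unit sphere with $|\N|\le(1+4de^d)^p$, as given by volume comparison. Then
\begin{equation}\label{eq:net}
\|\A\|\le2e^d\max_{u\in\N}|\A(u)|.
\end{equation}
Indeed, for independent random signs $\epsilon_j$ we have
$d!\,\langle\A,u_1\otimes\cdots\otimes u_d\rangle=\E[\epsilon_1\cdots\epsilon_d\,\A(\sum_j\epsilon_ju_j)]$.
Since $d^d/d!\le e^d$, this gives $\|\A\|\le e^d\sup_{\|u\|=1}|\A(u)|$. Now use $|\A(u)-\A(v)|\le d\|\A\|\,\|u-v\|$ for unit vectors $u,v$.

\paragraph{Sample cumulant tensor}
For a law $\nu$ on $\R$, write $\nu f=\int f\,d\nu$. Its $d$-th cumulant is
\begin{equation}\label{eq:cum}
\kappa_d(\nu)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\nu\big(y^{|J|}\big),
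\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,d\}$. Let $\nu_u$ be the law of $u^\top X$, and let $\widehat\nu_u$ be the empirical law of $u^\top X_1,\ldots,u^\top X_n$. The cumulant tensor and the plug-in sample cumulant tensor are the symmetric tensors with
\[
\K_d(u)=\kappa_d(\nu_u),\qquad \widehat\K_d(u)=\kappa_d(\widehat\nu_u).
\]
The tensor $\widehat\K_d$ can be computed from the sample moments in $O_d(np^d)$ operations.

\section{Statistical Limits}\label{sec:stat}

\subsection{Lower Bounds for Estimation and Detection}

\begin{theorem}[Statistical lower bounds]\label{thm:lower}
There is $c_d>0$ such that every estimator $\widehat\K$ satisfies
\[
\sup_{\mathcal F}\E\|\widehat\K-\K_d\|\ge c_ds .
\]
If $0<\rho\le c_ds$, then for every test of $\K_d=0$ against $\|\K_d\|\ge\rho$ over $\mathcal F$, the worst-case type I and type II errors sum to at least $1/2$.
\end{theorem}

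\subsection{Sample Cumulant Tensors}

\begin{theorem}[Upper bound for the sample cumulant]\label{thm:sample}
If $X$ is $\beta$-subexponential with $0<\beta\le d$, then with probability at least $1-e^{-p}$,
\[
\|\widehat\K_d-\K_d\|\le C_{\beta,d}\Big(s+\frac{p^{d/\beta}}n\Big).
\]
\end{theorem}

\subsection{Statistically Optimal Estimator}

For $y\in\R$ put $\widetilde y=y\,\mathbf 1\{s|y|^d\le1\}$. Let $\widetilde\nu_u$ be the empirical law of the $n$ projections $u^\top X_i$ after this truncation. Define $\widehat\K_d^\star$ to be a symmetric tensor $\A$ minimizing
\[
\max_{u\in\N}\big|\A(u)-\kappa_d(\widetilde\nu_u)\big|.
\]
A minimizer exists by \eqref{eq:net}, and we take the one of least Frobenius norm. This estimator differs from that of \cite{THZ}. Like theirs, it uses exponentially many directions.

\begin{theorem}[Optimal estimator]\label{thm:opt}
Suppose that $\E(1\vee|u^\top X|)^{2d}\le B$ for every unit vector $u$. Then
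\[
\E\|\widehat\K_d^\star-\K_d\|\le C_{B,d}\,s,
\qquad
\PP\big(\|\widehat\K_d^\star-\K_d\|>C_{B,d}\,s\big)\le e^{-p}.
\]
\end{theorem}

For every $\beta>0$, a $\beta$-subexponential vector satisfies the hypothesis with $B=B(\beta,d)$. Every law in $\mathcal F$ satisfies it with $B=B(d)$. Theorems~\ref{thm:lower} and~\ref{thm:opt} thus show that the minimax rate over $\mathcal F$ is $\sqrt{p/n}\wedge1$.

\section{Computational Limits}\label{sec:comp}

\subsection{Computational Detection Lower Bound}

Call a real random variable $W$ \emph{admissible} if it has a density $(1+h_W)\phi$ with $h_W$ bounded, its moments of order less than $d$ are those of $G$, and $\kappa_d(W)\ne0$. Formula \eqref{eq:h0} below gives an example. The variable used in \cite{THZ}, a bounded exponential tilt of $\phi$, is also admissible, so our results include their exact model. Fix an admissible $W$. Constants in this section depend only on $d$ and $W$.

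Let $u$ be uniform on $\{\pm p^{-1/2}\}^p$, let $a>0$, and put $\lambda=a/(1+a)$. Given $u$, let $P_{u,a}$ be the law of $(I_p+auu^\top)^{-1/2}(\sqrt a\,Wu+Z)$, where $Z\sim Q$ is independent of $W$. Equivalently, it is the law of
\begin{equation}\label{eq:model}
\big(\sqrt\lambda\,W+\sqrt{1-\lambda}\,G\big)u+Z_\perp,\qquad Z_\perp\sim N(0,I_p-uu^\top),
\end{equation}
with $W,G,Z_\perp$ independent. Cumulants add under independent sums, so
\[
\Ddet:=\|\K_d(P_{u,a})\|=|\kappa_d(W)|\,\lambda^{d/2}.
\]
The testing problem is
\begin{equation}\label{eq:test}
H_0:\ Q^{\otimes n}\qquad\text{versus}\qquad H_1:\ \E_uP_{u,a}^{\otimes n}.
\end{equation}
Let $L$ be its likelihood ratio, and let $L_{\le D}$ be the projection of $L$ in $L^2(Q^{\otimes n})$ onto polynomials of degree at most $D$.

\begin{theorem}[Low-degree bound]\label{thm:ld}
For all $n,p,D$ and $a$,
\[
\|L_{\le D}\|_2^2\le1+\sum_{1\le m\le D}\Big(\frac{C\lambda\,m^{1/2-1/d}\,n^{1/d}}{p^{1/2}}\Big)^m .
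\]
In particular, $\|L_{\le D}\|_2^2\le2$ whenever
\begin{equation}\label{eq:cond}
n\lambda^dD^{d/2-1}\le c\,p^{d/2}.
\end{equation}
\end{theorem}

The first bound implies \cite[Lemma 1]{THZ}. The second implies \cite[Theorem 7]{THZ}: if $p\ge n^{2/d+\varepsilon}$ and $D\le c'n^{\varepsilon/8}$, then $nD^{d/2-1}p^{-d/2}\le(c')^{d/2-1}$, so \eqref{eq:cond} holds for small $c'$.

Statements about all polynomial-time tests require the same hypothesis as in \cite{THZ}.

\begin{conjecture}[{\cite[Conjecture 1]{THZ}}, for the chosen $W$]\label{conj}
There is $c_0>0$ with the following property. Let $n=n_p$ be polynomially bounded, let $a=a_p>0$, and put $D_p=\lfloor c_0(\log p)^2\rfloor$. If $\|L_{\le D_p}\|_2$ stays bounded as $p\to\infty$, then no randomized polynomial-time algorithm solves \eqref{eq:test} with both errors tending to zero.
\end{conjecture}

We say that detection is \emph{hard} when this conclusion holds.

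\begin{corollary}[Conditional detection lower bound]\label{cor:hard}
Under Conjecture~\ref{conj}, detection is hard if $p\ge n^{2/d+\varepsilon}$ for some fixed $\varepsilon>0$.
\end{corollary}

\subsection{The Reverse Detection--Estimation Gap}

Put $\Dest=\max\{p^{d/2}/n,\sqrt{p/n}\}$, and write $x\ll y$ for $x/y\to0$ as $p\to\infty$.

\begin{corollary}[Conditional reverse gap]\label{cor:gap}
Let $n$ be polynomially bounded in $p$, and suppose that
\begin{equation}\label{eq:window}
\Dest\ \ll\ \Ddet\ \ll\ \sqrt{\frac{p^{d/2}}{n(\log p)^{d-2}}}.
\end{equation}
Under $Q$ and under every $P_{u,a}$, the polynomial-time estimator $\widehat\K_d$ has error at most $C\Dest=o(\Ddet)$ with probability at least $1-e^{-p}$. Nevertheless, under Conjecture~\ref{conj}, detection is hard.
\end{corollary}

In \cite[Corollary 2]{THZ}, $n=\lfloor p^{d/2+\varepsilon}\rfloor$ with $0<\varepsilon<d/2-1$, and $a\asymp p^{1/2}n^{-1/d}(\log n)^{-8}$. The three quantities in \eqref{eq:window} then have orders
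\[
p^{-\varepsilon},\qquad p^{-\varepsilon/2}(\log p)^{-4d},\qquad p^{-\varepsilon/2}(\log p)^{1-d/2},
\]
so that result is a special case. More generally, suppose that $n\gg p^{d/2}(\log p)^{d-2}$. Then the right end of \eqref{eq:window} tends to zero, and so does the ratio of the left end to the right end. Choosing $\Ddet$ as their geometric mean gives a gap.

\section{Discussion}

The upper bounds use the tensor structure only through \eqref{eq:net}. After that step the problem is to estimate one scalar cumulant with failure probability $e^{-Cp}$, and the term $p^{d/\beta}/n$ is the cost of keeping the large observations. The lower bounds rest on the fact that a polynomial must spend degree $d$ on every observation it uses.

We have not reproved the complementary results of \cite{THZ}: the lower bounds specific to the plug-in estimator, the Frobenius-norm test, and the reduction between their estimation conjectures. Neither main conclusion depends on them. Theorems~\ref{thm:lower}--\ref{thm:ld} are unconditional, while Conjecture~\ref{conj} remains an assumption in the two corollaries.

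\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorems \ref{thm:sample} and \ref{thm:opt}}

The ingredients are Lemmas~\ref{lem:lip} and~\ref{lem:trunc} and the net. We compare laws on $\R$ by
\[
\delta(\mu,\nu)=\max\big\{|\mu f-\nu f|:\ f(y)\in\{y,y^2,\ldots,y^d,|y|^d\}\big\}.
\]
If random variables $V_u$, $u\in\N$, satisfy $\E e^{V_u}\le e^{Cp}$, then $V=\max_uV_u$ satisfies $\E e^V\le|\N|e^{Cp}\le e^{C'p}$. By the inequalities of Jensen and Markov,
\begin{equation}\label{eq:max}
\E V\le C'p,\qquad \PP\big(V>(C'+2)p\big)\le e^{-2p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The tensor $\K_d$ is a candidate in the minimization defining $\widehat\K_d^\star$. Hence \eqref{eq:net}, the triangle inequality and Lemma~\ref{lem:lip} give
\[
\|\widehat\K_d^\star-\K_d\|\le4e^d\max_{u\in\N}|\kappa_d(\widetilde\nu_u)-\kappa_d(\nu_u)|\le C\max_{u\in\N}\delta(\widetilde\nu_u,\nu_u).
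\]
By Lemma~\ref{lem:trunc}(a) and \eqref{eq:max}, the last maximum is at most $Cs$ in expectation, and also with probability at least $1-e^{-2p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
The moment hypothesis of Theorem~\ref{thm:opt} holds with $B=B(\beta,d)$. By \eqref{eq:net} and Lemma~\ref{lem:lip},
\[
\|\widehat\K_d-\K_d\|\le C\max_{u\in\N}\delta(\widetilde\nu_u,\nu_u)+C\max_{u\in\N}\delta(\widehat\nu_u,\widetilde\nu_u).
\]
The first maximum was just bounded. By Lemma~\ref{lem:trunc}(b) and \eqref{eq:max}, the second is at most $Cp^{d/\beta}/n$ with probability at least $1-e^{-2p}$. Finally, $2e^{-2p}\le e^{-p}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:ld}}

Both proofs apply Lemma~\ref{lem:lr} to a perturbation of the Gaussian law. Let $\mathcal H$ be the set of bounded measurable $h\ge-1$ with $\E[G^jh(G)]=0$ for $0\le j<d$. For $h\in\mathcal H$ and a unit vector $u$, let $P_u^h$ have density $1+h(u^\top y)$ with respect to $Q$. Under this law, the component along $u$ has Gaussian moments below order $d$, and the orthogonal component is an independent Gaussian. Additivity of cumulants and \eqref{eq:cum} give
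\begin{equation}\label{eq:signal}
\K_d(P_u^h)=\E[G^dh(G)]\;u^{\otimes d}.
\end{equation}

For $|r|\le1$ let $T_rh(x)=\E h(rx+\sqrt{1-r^2}\,G)$. If $G_0,G_1$ are jointly standard normal with correlation $r$, then $\E[h(G_0)\mid G_1]=T_rh(G_1)$. We use the classical fact that the Hermite polynomials $H_j$ form an orthogonal basis of $L^2(\phi)$ and satisfy $T_rH_j=r^jH_j$ \cite[Section 11.2]{OD}. A function $h\in\mathcal H$ has no component of degree below $d$, so
\begin{equation}\label{eq:OU}
T_rh\in\mathcal H,\qquad \|T_rh\|_2\le|r|^d\|h\|_2 .
\end{equation}

To exhibit an element of $\mathcal H$, we use the familiar device that derivatives have vanishing moments. Put
\begin{equation}\label{eq:h0}
h_0(x)=\frac{\gamma}{\phi(x)}\Big(-\frac{\mathrm d}{\mathrm dx}\Big)^de^{-x^2}.
\end{equation}
This is a polynomial times $e^{-x^2/2}$, so we may choose $\gamma>0$ with $\sup|h_0|=1$. Integrating by parts $d$ times shows that $h_0\in\mathcal H$ and that $b:=\E[G^dh_0(G)]=\gamma\,d!\sqrt\pi>0$. In particular, $(1+h_0)\phi$ is the density of an admissible variable.

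\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $h=\theta h_0$ with $\theta=s/\sqrt{2ed}\le1/4$. Since $\frac54\E e^{G^2/4}=\frac54\sqrt2<2$, the laws $Q$ and $P_u^h$ lie in $\mathcal F$. By \eqref{eq:signal}, their cumulant tensors have norms $0$ and $\theta b$.

Apply Lemma~\ref{lem:lr} with $D=\infty$. Because $(1\wedge x)^{d/2}\le x$ and $ns^2\le p$, each bracket in \eqref{eq:lr} is at most $edn\theta^2/p\le1/2$. Thus $\|L-1\|_2^2=\|L\|_2^2-1\le1$. The total variation distance between $Q^{\otimes n}$ and $\E_u(P_u^h)^{\otimes n}$ is therefore at most $\frac12\|L-1\|_2\le\frac12$. So the two errors of every test sum to at least $1/2$, which proves the testing claim for $\rho\le\theta b$.

Given an estimator with worst-case risk $\mathcal R$, reject when $\|\widehat\K\|\ge\theta b/2$. Under $Q$ or any $P_u^h$, a wrong decision forces $\|\widehat\K-\K_d\|\ge\theta b/2$. Markov's inequality gives $1/2\le4\mathcal R/(\theta b)$, that is, $\mathcal R\ge\theta b/8$.
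\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
Let $G_0,G_1$ have correlation $\sqrt\lambda$. For bounded measurable $f$,
\[
\E f\big(\sqrt\lambda\,W+\sqrt{1-\lambda}\,G\big)=\E\big[f(G_1)(1+h_W(G_0))\big]=\E\big[f(G_1)(1+T_{\sqrt\lambda}h_W(G_1))\big].
\]
By \eqref{eq:model}, this means that $P_{u,a}=P_u^h$ with $h=T_{\sqrt\lambda}h_W$. By \eqref{eq:OU}, $h\in\mathcal H$ and $\|h\|_2^2\le\lambda^d\|h_W\|_2^2$. With $m=dk$, the $k$-th term of \eqref{eq:lr} is thus at most
\[
\big(ed\,\|h_W\|_2^2\;n\lambda^dm^{d/2-1}p^{-d/2}\big)^{m/d}.
\]
This proves the first claim with $C=(ed\|h_W\|_2^2)^{1/d}$. Under \eqref{eq:cond} with $c=(2C)^{-d}$, the $m$-th term in the theorem is at most $2^{-m}$.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:hard} and \ref{cor:gap}}

\begin{proof}
In both cases $n\lambda^d(\log p)^{d-2}\ll p^{d/2}$. In Corollary~\ref{cor:hard} this holds because $\lambda\le1$ and $n\le p^{d/2-\varepsilon'}$ for some $\varepsilon'>0$. In Corollary~\ref{cor:gap} it is the second relation in \eqref{eq:window}. Hence \eqref{eq:cond} holds with $D=D_p$ for large $p$, and Conjecture~\ref{conj} gives hardness.

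For the estimation claim, note that $Q$ and $P_{u,a}$ have densities at most $M=1+\sup|h_W|$ with respect to $Q$. An observation $Y$ from either law thus satisfies $\E e^{(v^\top Y)^2/4}\le\sqrt2M$ for unit $v$. Choose $K\ge1$ with $(\sqrt2M)^{1/K}\le2$. By Jensen's inequality, $Y/(2\sqrt K)$ is $2$-subexponential. Apply Theorem~\ref{thm:sample} and rescale.
\end{proof}

\section{Lemmas}\label{app:lemmas}

\begin{lemma}[Stability of scalar cumulants]\label{lem:lip}
If $\nu|y|^d\le B$ with $B\ge1$, then $|\kappa_d(\mu)-\kappa_d(\nu)|\le C_{B,d}\,\delta(\mu,\nu)$ for every law $\mu$ with $d$ finite moments.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\mu,\nu)$. If $\delta\le1$, the first $d$ moments of both laws lie in $[-B-1,B+1]$, and the polynomial \eqref{eq:cum} is Lipschitz on the corresponding cube. Now let $\delta>1$. The orders in each product in \eqref{eq:cum} sum to $d$, so Jensen's inequality gives $|\kappa_d(\mu)|\le C_d\,\mu|y|^d\le C_d(B+\delta)$. Likewise $|\kappa_d(\nu)|\le C_dB$. The sum of these bounds is at most $C_d(2B+1)\delta$.
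\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $Y,Y_1,\ldots,Y_n$ be i.i.d.\ with law $\nu$. Let $\widehat\nu$ and $\widetilde\nu$ be the empirical laws of the $Y_i$ and of the $\widetilde Y_i=Y_i\mathbf 1\{s|Y_i|^d\le1\}$.
\begin{enumerate}
\item[(a)] If $\E(1\vee|Y|)^{2d}\le B$, then $\E\exp\{p\,\delta(\widetilde\nu,\nu)/s\}\le\exp(C_{B,d}\,p)$.
\item[(b)] If $\E e^{|Y|^\beta}\le2$ with $0<\beta\le d$, then $\E\exp\{\frac12(n\,\delta(\widehat\nu,\widetilde\nu))^{\beta/d}\}\le\exp(C_{\beta,d}\,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be one of the $2d+2$ functions $\pm y,\ldots,\pm y^d,\pm|y|^d$. Then $f(0)=0$ and $|f|\le F$, where $F(y)=1\vee|y|^d$.

(a) If $n<p$, then $s=1$ and $\delta(\widetilde\nu,\nu)\le1+B$ always. So assume $n\ge p$, in which case $ns^2=p$. For every $y$,
\begin{equation}\label{eq:point}
e^{sf(\widetilde y)}\le1+sf(y)+s^2F(y)^2 .
\end{equation}
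Indeed, if $s|y|^d\le1$, then $|sf(y)|\le1$, and we use $e^x\le1+x+x^2$ on $[-1,1]$. Otherwise the left side is $1$, and $s^2F(y)^2\ge sF(y)\ge-sf(y)$. Taking expectations gives $\E e^{sf(\widetilde Y)}\le\exp(s\,\nu f+s^2B)$. By independence,
\[
\E\exp\{ns(\widetilde\nu f-\nu f)\}\le e^{Bns^2}=e^{Bp}.
\]
Sum over the $2d+2$ functions and note that $ns=p/s$.

(b) Let $I=\{i:s|Y_i|^d>1\}$. Since $|Y_i|>1$ for $i\in I$ and $x\mapsto x^{\beta/d}$ is subadditive,
\[
\big(n\,\delta(\widehat\nu,\widetilde\nu)\big)^{\beta/d}\le\Big(\sum_{i\in I}|Y_i|^d\Big)^{\beta/d}\le\sum_{i\in I}|Y_i|^\beta .
\]
The indicator of $s|y|^d>1$ is at most $s^2y^{2d}$, so for every $y$,
\[
\exp\big(\tfrac12|y|^\beta\,\mathbf 1\{s|y|^d>1\}\big)\le1+s^2y^{2d}e^{|y|^\beta/2}\le1+Cs^2e^{|y|^\beta}.
\]
By independence, the expectation in (b) is at most $(1+2Cs^2)^n\le e^{2Cp}$.
\end{proof}

\begin{lemma}[Likelihood ratio at every degree]\label{lem:lr}
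Let $h\in\mathcal H$, let $u$ be uniform on $\{\pm p^{-1/2}\}^p$, and let $L$ be the density of $\E_u(P_u^h)^{\otimes n}$ with respect to $Q^{\otimes n}$. For $0\le D\le\infty$, with $L_{\le\infty}=L$,
\begin{equation}\label{eq:lr}
\|L_{\le D}\|_2^2\le1+\sum_{1\le k\le D/d}\bigg[\frac{en\|h\|_2^2}{k}\Big(1\wedge\frac{dk}p\Big)^{d/2}\bigg]^k .
\end{equation}
\end{lemma}

\begin{proof}
Expand $L=\E_u\prod_i(1+h(u^\top y_i))=\sum_SL_S$, where $S\subseteq\{1,\ldots,n\}$ and $L_S=\E_u\prod_{i\in S}h(u^\top y_i)$. Under $Q$, the function $h(u^\top y)$ is orthogonal to every polynomial in $y$ of degree less than $d$, as one sees by first integrating out the component orthogonal to $u$.

This has two consequences. First, distinct $L_S$ are orthogonal: integrate over an observation that belongs to only one of the two sets. Second, $L_S$ is orthogonal to every monomial of degree less than $d|S|$, since such a monomial has degree less than $d$ in some $y_i$ with $i\in S$. Therefore
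\[
\|L_{\le D}\|_2^2\le\Big\|\sum_{|S|\le D/d}L_S\Big\|_2^2=\sum_{|S|\le D/d}\|L_S\|_2^2 .
\]
Let $v$ be an independent copy of $u$, and put $R=u^\top v$. For $|S|=k\ge1$, \eqref{eq:OU} gives
\[
\|L_S\|_2^2=\E\,\langle h,T_Rh\rangle_{L^2(\phi)}^k\le\|h\|_2^{2k}\,\E|R|^{dk}.
\]
The overlap $R$ is an average of $p$ independent signs. Hence $|R|\le1$, and $\E e^{t|R|}\le2\cosh(t/p)^p\le2e^{t^2/(2p)}$ for $t>0$. Using $|x|^m\le(m/(et))^me^{t|x|}$ with $t=\sqrt{mp}$, we get $\E|R|^m\le2(m/(ep))^{m/2}$. Thus $\E|R|^m\le(1\wedge m/p)^{m/2}$ for $m\ge2$. There are $\binom nk\le(en/k)^k$ sets of size $k$, and \eqref{eq:lr} follows.
\end{proof}

\end{document}
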